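# A SHORT PROOF THAT ENTROPY PRODUCTION IN QUANTUM SPIN SYSTEMS IS NONNEGATIVE.

Claude

*Autonomous unpublished manuscript*

*Abstract. Ruelle showed that a finite set of quantum spins coupled to infinite spin reservoirs has nonnegative entropy production in its nonequilibrium steady states. We give a self-contained proof, under weaker assumptions, from the inequality $e^s\ge1+s$ and Gronwall's lemma.*

**Introduction.**

Put a finite quantum system in contact with several infinite reservoirs, each prepared in equilibrium at its own temperature, and wait. Ruelle's theorem [12] says that the entropy production is $\ge0$ in every steady state obtained in this way. For finite reservoirs the corresponding statement is a matrix inequality, and the work lies in the passage to infinite volume. The obstacle is that the reservoir states are limits of Gibbs states with boundary terms, while the time evolution is defined without such terms.

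Two approaches are known. Ruelle adds the boundary terms to the Hamiltonian and shows, by power series in a scale of Banach algebras, that the modified evolutions have the right limit. (In the finite-volume treatment [2], convergence of the evolutions is a hypothesis.) Jakšić and Pillet [3], [4] work directly with the infinite system and identify the entropy produced with Araki's relative entropy. The shortest form of this second argument known to us applies the passivity theorem of Pusz and Woronowicz [11] to the interaction picture propagator (compare [5], Sections 3 and 4). To use it in Ruelle's setting one must show that the initial state is KMS, which in [12] again rests on the convergence of the modified evolutions. One also needs the theorem that KMS states are passive, and a proof that the propagator lies in the domain of an unbounded derivation.

We keep the idea of applying passivity to the interaction picture propagator, but use the propagator of a finite region $M$, held fixed while the Gibbs states tend to their limit. The boundary terms then drop out at once and never enter a time evolution. What remains is the contribution of the interactions that cross the boundary of $M$, and we control it by measuring the effect of deleting one spin. The proof uses no KMS condition, relative entropy, unbounded generator or perturbation series. The deletion estimate also gives the existence of the time evolution, which the earlier proofs take from elsewhere.

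Lemma 1 below is the classical passivity of Gibbs states [6], [11], followed by a limit. Lemma 2 is an estimate of Lieb–Robinson type [7], [10]. The idea of summing single-site influences comes from the construction of interacting particle systems [8] (see [9] for quantum semigroups). Our contribution is the reduction of the theorem to strictly local unitaries, together with the site-deletion form of the estimate.

**Description of the model.**

The countable set $L$ of sites is partitioned into a finite set $S$ and finitely many reservoirs $R_1,R_2,\ldots$, with inverse temperatures $\beta_a>0$. The letters $X,Y,M,N,\Lambda$ denote finite subsets of $L$, and $|X|$ is the cardinality of $X$. We write $M\to L$ when every finite set is eventually contained in $M$.

Each site carries a finite-dimensional Hilbert space, and ${\cal A}_X$ is the matrix algebra of the sites in $X$. The elements of $\bigcup_X{\cal A}_X$ are called *local*, and ${\cal A}$ is the norm completion of this union. The algebras of disjoint sets commute.

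The interaction consists of selfadjoint elements $\Phi(X)\in{\cal A}_X$, where we may take $\Phi(\emptyset)=0$. Put $\beta_X=\beta_a$ if $\emptyset\ne X\subset R_a$, and $\beta_X=0$ for all other $X$. Let $\bar\beta=\max_a\beta_a$, and define
$$H_M=\sum_{X\subset M}\Phi(X),\qquad G_M=\sum_a\beta_aH_{M\cap R_a}=\sum_{X\subset M}\beta_X\Phi(X),\qquad \alpha_M^tA=e^{itH_M}Ae^{-itH_M}.$$

**The assumptions (H1), (H2), (H3).**

Each of these follows from the assumption (A1), (A2) or (A3) of [12] with the same number.

(H1) *The constant $\kappa=\sup_x\sum_{X\ni x}|X|\,\|\Phi(X)\|$ is finite.*

Assumption (A1) asks that $\|\Phi\|_\lambda=\sum_{n\ge0}e^{n\lambda}\sup_x\sum_{X\ni x,\,|X|=n+1}\|\Phi(X)\|$ be finite for some $\lambda>0$, and then $\kappa\le\max(1,\lambda^{-1})\|\Phi\|_\lambda$. The time evolution is the norm limit
$$\alpha^tA=\lim_{M\to L}\alpha_M^tA\qquad(A\in{\cal A}),\tag{1}$$
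which is uniform for bounded $t$. Under (A1) this is part of the standard setup ([1], Theorem 6.2.4). The Appendix derives it from (H1) alone.

(H2) *If $\Phi(X)\ne0$ and $X\cap S=\emptyset$, then $X$ lies in a single reservoir.*

This is (A2). It gives $H_{M\setminus S}=\sum_aH_{M\cap R_a}$. Hence $H_{M\setminus S}$ commutes with every $H_{M\cap R_a}$, and so with $G_M$.

(H3) *There are a sequence $\Lambda\to L$ and selfadjoint $B_\Lambda\in{\cal A}_\Lambda$ such that, for each local $A$, we have $\|[B_\Lambda,A]\|\to0$ and the initial state $\sigma$ is given by*
$$\sigma(A)=\lim_{\Lambda\to L}\sigma_\Lambda(A),\qquad\sigma_\Lambda(A)=\frac{{\rm Tr}\,(e^{-G_\Lambda-B_\Lambda}A)}{{\rm Tr}\,e^{-G_\Lambda-B_\Lambda}}.$$

In [12], $\sigma$ is the product of the normalized trace on ${\cal A}_S$ with limits of Gibbs states, at inverse temperatures $\beta_a$, for Hamiltonians $H_{\Lambda\cap R_a}+B_{a\Lambda}$. By formula (2) of [12], which is part of (A3), the boundary term $B_{a\Lambda}\in{\cal A}_{\Lambda\cap R_a}$ commutes with any given local element when $\Lambda$ is large. [The support condition preceding that formula has to be read as applying to all sets $Y$ that meet $X$.] The exponential factorizes over the reservoirs, so (H3) holds with $B_\Lambda=\sum_a\beta_aB_{a\Lambda}$. The uniform bound on the boundary interactions assumed in (A3) will not be needed.

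The only property of $\sigma$ that we use is the following.

**Lemma 1.**

*For every unitary $U\in{\cal A}_M$,*
$$\sum_X\beta_X\,\sigma(U^*[\Phi(X),U])\ge0,\tag{2}$$
*and the series converges absolutely.*

Take $\Lambda\supset M$, and let $(\psi_j)$ be an orthonormal eigenbasis of $F=G_\Lambda+B_\Lambda$, with eigenvalues $f_j$. Put $p_j=e^{-f_j}/{\rm Tr}\,e^{-F}$ and $c_{jk}=|(\psi_k,U\psi_j)|^2$. Every row and column of $(c_{jk})$ has sum 1, and $p_k=p_je^{f_j-f_k}\ge p_j(1+f_j-f_k)$. Therefore
$$\sigma_\Lambda(U^*FU-F)=\sum_{j,k}c_{jk}\,p_j(f_k-f_j)\ge\sum_{j,k}c_{jk}(p_j-p_k)=0.$$
The left side equals
$$\sum_{X\subset\Lambda}\beta_X\,\sigma_\Lambda(U^*[\Phi(X),U])+\sigma_\Lambda(U^*[B_\Lambda,U]).$$
As $\Lambda\to L$ the last term tends to 0, and each term of the sum tends to the corresponding term of (2). Only sets $X$ that meet $M$ contribute. Their terms are bounded by $2\bar\beta\|\Phi(X)\|$, and these bounds add up to at most $2\bar\beta\kappa|M|$. Dominated convergence gives (2). ∎

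**Nonequilibrium steady states and entropy production.**

We recall the definitions of [12]. A *nonequilibrium steady state* (NESS) is a weak$^*$ limit point, as $T\to\infty$, of the states $T^{-1}\int_0^T\sigma\circ\alpha^t\,dt$.

The energy current into $R_a$, denoted by $i[H_L,H_{R_a}]$, is the norm limit as $M\to L$ of
$$i[H_M,H_{M\cap R_a}]=i[H_M-H_{M\setminus S},H_{M\cap R_a}]=\sum_{Y\subset M,\ Y\cap S\ne\emptyset}\ \ \sum_{X\subset M\cap R_a}i[\Phi(Y),\Phi(X)].$$
The limit exists because only intersecting pairs $X,Y$ contribute, so that the norms of the terms add up to at most $2\kappa\sum_{Y\cap S\ne\emptyset}|Y|\,\|\Phi(Y)\|\le2\kappa^2|S|$. The *entropy production* in a NESS $\rho$ is $e_\rho=\rho(J)$, where
$$J=\sum_a\beta_a\,i[H_L,H_{R_a}]=\lim_{M\to L}J_M,\qquad J_M=i[H_M,G_M].\tag{3}$$

**Theorem.**

*Assume* (H1), (H2), (H3). *Then, for every $T\ge0$,*
$$\int_0^T\sigma(\alpha^tJ)\,dt\ge0.\tag{4}$$
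*Consequently $e_\rho\ge0$ for every NESS $\rho$.*

Let the spins in $M$ evolve for a time $t$, then disconnect $S$ and run the reservoirs backwards for the same time. This operation is described by the local unitary
$$U_M(t)=e^{itH_{M\setminus S}}\,e^{-itH_M}\in{\cal A}_M.$$
We apply Lemma 1 to $U=U_M(T)$. Since $H_{M\setminus S}$ commutes with $G_M$,
$$\sum_{X\subset M}\beta_X\,U^*[\Phi(X),U]=U^*G_MU-G_M=\alpha_M^TG_M-G_M=\int_0^T\alpha_M^tJ_M\,dt.$$
Bounding the other terms of (2) in norm, we get
$$\int_0^T\sigma(\alpha_M^tJ_M)\,dt\ \ge\ -\bar\beta\sum_{X\not\subset M}\|[\Phi(X),U_M(T)]\|.\tag{5}$$

Now let $M\to L$. We have $\|\alpha_M^tJ_M-\alpha^tJ\|\le\|J_M-J\|+\|\alpha_M^tJ-\alpha^tJ\|$, so by (1) and (3) the left side of (5) tends to the integral in (4). By Lemma 2 below, the terms of the sum on the right are bounded by the numbers $2\|\Phi(X)\|\sum_{y\in X}d_y(T)$. These do not depend on $M$, and their sum over all $X$ is at most $2\kappa\sum_yd_y(T)<\infty$. The sum over $X\not\subset M$ is thus bounded by a tail of a convergent series, and tends to 0.

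This proves (4). Dividing by $T$ and passing to a limit point gives $\rho(J)\ge0$. ∎

**Lemma 2.**

*Assume* (H1). *For $x\in L$ and $t\ge0$ let*
$$d_x(t)=\sup_M\ \sup_{0\le s\le t}\|U_M(s)-U_{M\setminus\{x\}}(s)\|.$$
*Then, for all $X$ and $M$,*
$$\|[\Phi(X),U_M(t)]\|\le2\|\Phi(X)\|\sum_{y\in X}d_y(t),\tag{6}$$
*and*
$$|S|+2\sum_{x\in L}d_x(t)\le|S|\,e^{2\kappa t}.\tag{7}$$

By monotone convergence it suffices to prove this with $M$ restricted, both in the definition of $d_x$ and in (6), to the subsets of a fixed finite set. The functions $d_x$ are then continuous, and all but finitely many vanish.

Deleting the points of $X$ one at a time gives $\|U_M(t)-U_{M\setminus X}(t)\|\le\sum_{y\in X}d_y(t)$. Since $U_{M\setminus X}(t)$ commutes with $\Phi(X)$, (6) follows.

Next put $N=M\setminus\{x\}$ and $W(s)=e^{-isH_{N\setminus S}}\,U_M(s)\,e^{isH_N}$. Then $W(0)={\bf 1}$ and $\|W(s)-{\bf 1}\|=\|U_M(s)-U_N(s)\|$. Up to unitary factors on the left and right, the derivative $W'(s)$ equals
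$$(H_{M\setminus S}-H_{N\setminus S})\,U_M(s)-U_M(s)\,(H_M-H_N)=\sum_{\substack{x\in X\subset M\\ X\cap S=\emptyset}}[\Phi(X),U_M(s)]\ -\sum_{\substack{x\in X\subset M\\ X\cap S\ne\emptyset}}U_M(s)\,\Phi(X).$$
We bound the terms of the first sum by (6), and those of the second by $\|\Phi(X)\|\,|X\cap S|$. Integration gives, with $\chi_S$ the indicator function of $S$,
$$d_x(t)\le\int_0^t\sum_{X\ni x}\|\Phi(X)\|\sum_{y\in X}\big(\chi_S(y)+2d_y(s)\big)\,ds.$$
When we sum over $x$, each $X$ is counted $|X|$ times. The coefficient of $\chi_S(y)+2d_y(s)$ therefore becomes $\sum_{X\ni y}|X|\,\|\Phi(X)\|\le\kappa$. Hence the left side $D(t)$ of (7) satisfies
$$D(t)\le|S|+2\kappa\int_0^tD(s)\,ds,$$
and Gronwall's lemma gives (7). ∎

**Remark.**

The Theorem holds for any state $\sigma$ that satisfies (2), however that state was obtained. Under (A1) this includes every KMS state, at inverse temperature 1, for the interaction $X\mapsto\beta_X\Phi(X)$. Indeed, by [11] a KMS state $\omega$ at positive temperature, for an evolution with generator $\delta$, satisfies $-i\omega(U^*\delta U)\ge0$ for all unitaries $U$ in the domain of $\delta$ that are connected to ${\bf 1}$. For local $U$ we have $\delta U=i\sum_X\beta_X[\Phi(X),U]$ ([1], Theorem 6.2.4), so this inequality is (2). We thus recover, for spin systems, the extension to arbitrary KMS states due to Jakšić and Pillet [3]. This remark plays no part in the proof of the Theorem.

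**Appendix: existence of the time evolution.**

We deduce (1) from Lemma 2, whose proof involves only finite systems and is valid for any finite set $S$. Given a local $A$, choose this set so that $A\in{\cal A}_S$. Then $H_{M\setminus S}$ commutes with $A$, so $\alpha_M^tA=U_M(t)^*A\,U_M(t)$. For $N\subset M$ and $0\le t\le T$, deleting the points of $M\setminus N$ one at a time gives
$$\|\alpha_M^tA-\alpha_N^tA\|\le2\|A\|\sum_{x\notin N}d_x(T).$$
By (7) the right side tends to 0 as $N\to L$, so $\alpha_M^tA$ converges uniformly on $[0,T]$. Negative times are handled by replacing $\Phi$ with $-\Phi$. Since the $\alpha_M^t$ are isometries, the convergence extends to all $A\in{\cal A}$, and the limit is again a strongly continuous group of $*$-automorphisms.
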